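\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sE}{\mathscr E}
\newcommand{\ff}{\mathfrak f}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bu}{\bar u}
\newcommand{\bE}{\bar E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Global regularity of two dimensional Navier-Stokes-Poisson equations uniformly in the viscosity}
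\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2-d Navier-Stokes-Poisson system with viscosity $\ep\in(0,1]$ near its constant equilibrium. The smallness of the density perturbation and of the potential velocity does not depend on $\ep$. We prove that the solution is global, and bounded in $H^3$ uniformly in $t$ and $\ep$, if the rotational part of the initial velocity is small compared to $\ep^\beta$ for some $\beta>1/2$. The previous result required $\beta=1$ and reached only the time $\ep^{-(1-\vt)}$. We also show that the uniform bound fails if the size of the rotational part is independent of $\ep$. The proof rests on a modified energy which removes both the wave-wave and the wave-vortex interactions.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the motion of a viscous electron fluid in the plane, over a fixed uniform background of ions. The density $\rho$, the velocity $u$ and the electric field $\na\varphi$ solve the Navier-Stokes-Poisson (NSP) system
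\begin{equation}\label{NSP}
\left\{\begin{array}{l}
\pt\rho+\dv(\rho u)=0,\\
\pt(\rho u)+\dv(\rho u\otimes u)-\ep\cL u+\na P(\rho)-\rho\na\varphi=0,\\
\Delta\varphi=\rho-1,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{array}\right.
\qquad (t,x)\in\mathbb R_+\times\mathbb R^2.
\end{equation}
As in \cite{Sun}, we take $P(\rho)=\rho^2/2$ and $\cL=\Delta+\na\dv$. The inverse Reynolds number $\ep$ ranges over $(0,1]$, and the data may depend on it.

For fixed $\ep$, the stability of the equilibrium $(1,0)$ follows from parabolic energy estimates, see \cite{LMZ,Wang}, which build on \cite{MN}. These estimates need the whole perturbation to be small compared to $\ep$. Large 2-d data have recently been treated for a different model, with a density-dependent bulk viscosity \cite{HP}.

For $\ep=0$ one obtains the Euler-Poisson system, whose irrotational perturbations behave like Klein-Gordon waves. Small irrotational solutions are global, by Guo \cite{Guo} in 3-d and by Ionescu-Pausader \cite{IP} and Li-Wu \cite{LW} in 2-d. With vorticity, the inviscid results for such plasma models give a lifespan inversely proportional to the size of the vorticity, see \cite{IL}.

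The two theories were joined by Rousset and Sun \cite{RS}. In 3-d they obtained global solutions when the rotational part of the velocity is small compared to $\ep$, the rest of the data being small independently of $\ep$. The 2-d problem was studied by Sun \cite{Sun}. Under the same type of assumption, with a small parameter $\vt$, he proved that the lifespan exceeds $\ep^{-(1-\vt)}$. Global existence was left open, because the rotational part is forced by a term whose $L^2$ norm is not integrable in time. To our knowledge this result has not been improved since.

We prove global existence, and we allow a much larger rotational part. Let $\cP$ be the Leray projector and $\cP^\perp=\mathrm{Id}-\cP$. The norm $Y^4$ is the one used in \cite{Sun}, and is recalled in \eqref{Y}.

\begin{thm}\label{main}
Let $\beta>\frac12$. There are $\vt_0,C>0$, depending only on $\beta$, with the following property. If $\ep\in(0,1]$, $\vt\in(0,\vt_0]$ and
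\[
\|(\rho_0-1,\cP^\perp u_0,\na\varphi_0)\|_{Y^4}\le\vt,\qquad \|\cP u_0\|_{H^3}\le\vt\ep^\beta,
\]
then \eqref{NSP} has a unique global solution with $(\rho-1,u,\na\varphi)\in C([0,\infty),H^3)$. For all $t\ge0$,
\begin{equation}\label{bounds}
\begin{gathered}
\|(\rho-1,u,\na\varphi)(t)\|_{H^3}\le C\vt,\qquad
\|\cP u(t)\|_{H^1\cap W^{1,\infty}}\le C\vt\ep^{\frac12},\\
\|(\rho-1,\na u)(t)\|_{L^\infty}\le C\vt\big((1+t)^{-1}+\ep^{\frac12}\big).
\end{gathered}
\end{equation}
Moreover, $(\rho-1,u,\na\varphi)(t)\to0$ in $W^{1,\infty}$ as $t\to\infty$.
\end{thm}

\begin{rmk}
For $\beta=1$ these are the assumptions of \cite[Theorem 1.1]{Sun}, whose solutions are therefore global. For $\beta<1$, the Reynolds number $\vt\ep^{\beta-1}$ of the rotational part is unbounded as $\ep\to0$. This regime is not covered by \cite{Sun}, nor by \cite{RS} in 3-d.
\end{rmk}

One may ask whether the assumption on $\cP u_0$ can be made independent of $\ep$. For the uniform $H^3$ bound, it cannot.

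\begin{thm}\label{neg}
Let $\vt,A>0$. For every sufficiently small $\ep$, there are smooth data with
\[
\|(\rho_0-1,\cP^\perp u_0,\na\varphi_0)\|_{Y^4}+\|\cP u_0\|_{H^3}\le\vt
\]
for which \eqref{NSP} has no global solution satisfying
\begin{equation}\label{A}
\sup_{t\ge0}\big(\|(\rho-1,u,\na\varphi)(t)\|_{H^3}+\|1/\rho(t)\|_{L^\infty}\big)\le A.
\end{equation}
\end{thm}

\begin{rmk}
We do not know whether Theorem \ref{main} holds for some $\beta\in(0,\frac12]$. Nor do we decide whether the solutions of Theorem \ref{neg} are global. Heuristically, $\frac12$ is a natural exponent for the $H^3$ bound: a vorticity of size $\kappa$ can reach the frequency $(\kappa/\ep)^{1/2}$, where the velocity has $H^3$ norm $\kappa^2/\ep$.
\end{rmk}

We use the splitting introduced in \cite{RS,Sun}, and compare the solution with a curl-free solution of
\begin{equation}\label{irr}
\left\{\begin{array}{l}
\pt\bar\rho+\dv(\bar\rho\bu)=0,\\
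\pt\bu+\bu\cdot\na\bu-\ep\cL\bu+\na\bar\rho-\na\bar\varphi=0,\\
\Delta\bar\varphi=\bar\rho-1.
\end{array}\right.
\end{equation}
Let $\chi$ be the radial cut-off function of \cite{Sun}, equal to $1$ for $|\xi|\le\frac52$ and to $0$ for $|\xi|\ge3$. Set $f^L=\chi(\sqrt{200\ep}\,D)f$, $f^h=f-f^L$ and
\begin{equation}\label{Y}
\|f\|_{Y^4}=\|f^L\|_{W^{8,1}}+\|xf^L\|_{H^{8+1/1000}}+\|xf^h\|_{L^2}+\|f\|_{H^{19}}.
\end{equation}
Apart from classical facts, the only result that we use without proof is the following.

\begin{thm}[{\cite[Theorem 1.4]{Sun}, with $\sigma=4$}]\label{sun}
There are $C_1,\vt_1>0$ such that, if $\ep\in(0,1]$, $\curl\bu_0=0$ and $\|(\bar\rho_0-1,\bu_0,\na\bar\varphi_0)\|_{Y^4}\le\vt\le\vt_1$, then \eqref{irr} has a global curl-free solution with $(\bar\rho-1,\bu,\na\bar\varphi)\in C([0,\infty),H^{11})$, and
\[
(1+t)\|(\bar\rho-1,\na\bu,\na\bar\varphi)(t)\|_{W^{4,\infty}}+\|(\bar\rho-1,\na\bu,\na\bar\varphi)(t)\|_{H^{11}}\le C_1\vt.
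\]
\end{thm}

Theorem \ref{main} is the case $\bar\rho_0=\rho_0$, $\bu_0=\cP^\perp u_0$ of the next statement. In it the perturbation may affect every component, and no spatial decay is asked of it.

\begin{thm}\label{per}
Let $\beta>\frac12$. There are $\vt_0,C>0$ such that, if $\ep\in(0,1]$, $\vt\le\vt_0$, $(\bar\rho_0,\bu_0)$ is as in Theorem \ref{sun} and
\[
\|(\rho_0-\bar\rho_0,u_0-\bu_0,\na\varphi_0-\na\bar\varphi_0)\|_{H^3}\le\vt\ep^\beta,
\]
then all the conclusions of Theorem \ref{main} hold.
\end{thm}

Let us explain the proof. The usual energy estimate for the perturbation has cubic errors, which the dissipation absorbs only if the perturbation is smaller than $\ep$. We correct the energy so that the errors become quartic. It is then enough that the square of the perturbation be smaller than $\ep$. This is the modified energy form \cite{HITW} of Shatah's normal form method \cite{Shatah}, which was applied to the irrotational 2-d Euler-Poisson system in \cite{Zheng}.

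The difficulty is that the vorticity does not oscillate. Its interaction with two waves is resonant, and its high derivatives cannot be expected to stay as small as the data. We therefore use different norms for the two parts.

$\bullet$ The waves are measured in $H^2$. For the energy that we choose, the vortex-wave-wave terms turn out to be an exact time derivative along the linear flow, with the explicit primitive \eqref{J}. The wave-wave-wave terms are nonresonant.

$\bullet$ The vorticity is measured in $L^2\cap L^p$, with $p$ large. Here we use that in 2-d the quantity $\curl u/\rho$ is transported, up to viscous terms.

$\bullet$ The $H^3$ norm is allowed to be larger by a factor $\ep^{-1/2}$.

The non-integrable decay in Theorem \ref{sun} still produces a growth $(1+t)^{C\vt}$. This is harmless up to the time $\ep^{-4}$. We show that by then the curl-free solution has become smaller than $\ep^{3/4}$ in $H^3$. From that time on we compare with the constant state, and there is no further growth.

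\textbf{Organization of the paper}: Section 2 fixes the notations. Section 3 contains further bounds for \eqref{irr}, a trilinear estimate and the equations of the perturbation. The standard energy estimates are given in Section 4, and the modified energy is built in Section 5. Theorem \ref{per} is proved in Section 6 and Theorem \ref{neg} in Section 7.

\section{Notations}

$\bullet$ $\|\cdot\|$ and $\la\cdot,\cdot\ra$ are the norm and the scalar product of $L^2(\mathbb R^2)$. We write $\la\xi\ra=(1+|\xi|^2)^{1/2}$ and $\Lambda=(1-\Delta)^{1/2}$.

$\bullet$ $\na^\perp=(-\p_2,\p_1)$, $\curl f=\na^\perp\cdot f$ and $D_t=\pt+u\cdot\na$. Repeated indices are summed. For vector fields $f,f'$ we set $\{f,f'\}=\p_if_j\,\p_jf'_i$. This bracket is symmetric, and
\[
\dv(f\cdot\na f')=f\cdot\na\dv f'+\{f,f'\},\qquad \cL f=2\na\dv f+\na^\perp\curl f.
\]

$\bullet$ The constants $C$, $c$ and those implied by $\lesssim$ are independent of $t$, $\ep$, $\vt$ and of the small number $\delta$ of Section 4. They may depend on $\beta$ and on the exponent $p\in[2,\infty)$ of Section 5.

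$\bullet$ We write $r=\bar\rho-1$, $\bE=\na\bar\varphi$ and
\[
a=a(t)=\vt(1+t)^{-1},\qquad b=b(t)=\vt(1+t)^{-\frac56}.
\]

$\bullet$ We use the Gagliardo-Nirenberg inequalities
\begin{equation}\label{GN}
\|\na f\|_{L^4}^2\lesssim\|f\|_{L^\infty}\|\na^2f\|,\qquad
\|f\|_{L^\infty}\lesssim\|f\|_{L^p}^{\frac p{p+2}}\|f\|_{H^2}^{\frac2{p+2}},
\end{equation}
and, for $|\gamma|=3$, the commutator estimate
\begin{equation}\label{com}
\|[\p^\gamma,f]f'\|\lesssim\|\na f\|_{L^\infty}\|\na^2f'\|+\|\na^3f\|\,\|f'\|_{L^\infty}.
\end{equation}

$\bullet$ Every gradient field $e$ satisfies
\begin{equation}\label{max}
(\dv e)\,e=\dv\big(e\otimes e-\tfrac12|e|^2\mathrm{Id}\big).
\end{equation}

\section{Preliminaries}

\subsection{Estimates for the curl-free solution}
In the next lemma, the decay of $\|\bE\|_{L^\infty}$ given by Theorem \ref{sun} is used only at the weaker rate $b$.

\begin{lem}\label{ref}
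For $\vt$ small, the solution of Theorem \ref{sun} satisfies
\begin{equation}\label{refb}
\begin{gathered}
\|(r,\bu,\bE)\|_{H^{11}}\lesssim\vt,\qquad \|(\bu,\bE)\|_{L^\infty}\lesssim b,\\
\|(r,\na\bu)\|_{W^{4,\infty}}+\|\pt r\|_{W^{2,\infty}}+\|\na\pt\bu\|_{L^\infty}\lesssim a.
\end{gathered}
\end{equation}
For $t\ge1$ we also have
\begin{equation}\label{refd}
\|(r,\bu,\bE)(t)\|_{H^3}\lesssim\vt\big(\ep^{-\frac12}t^{-\frac13}+\ep\log(2+t)\big).
\end{equation}
\end{lem}

\begin{proof}
Since $\bu$ is curl-free,
\begin{equation}\label{refeq}
\pt\bE=-\bu-\cP^\perp(r\bu),\qquad \pt\bu=\bE-\na r+2\ep\Delta\bu-\bu\cdot\na\bu.
\end{equation}
Let $I=[t,t+1]$, and let $B$ be $L^2$ or $L^\infty$. Comparing $\bu$ with its mean value over $I$, we get
\[
\sup_I\|\bu\|_B\le2\sup_I\|\bE\|_B+\sup_I\|\cP^\perp(r\bu)\|_B+\sup_I\|\pt\bu\|_B.
\]
For $B=L^2$, the right side is at most $C\vt+C\vt\sup_I\|\bu\|$. Hence $\|\bu\|\lesssim\vt$. For $B=L^\infty$ it is then $O(b)$, because $\|\cP^\perp(r\bu)\|_{L^\infty}\lesssim\|r\|_{W^{2,\infty}}\|\bu\|_{H^2}\lesssim a$. The bounds on $\pt r$ and $\na\pt\bu$ follow from the equations. This proves \eqref{refb}.

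For \eqref{refd} we use the momentum $m=\cP^\perp(\bar\rho\bu)=\bu+\cP^\perp(r\bu)$. By \eqref{irr} and \eqref{max},
\begin{gather*}
\pt\bE=-m,\qquad \pt m=\Lambda^2\bE+2\ep\Delta m+\cP^\perp\dv\Pi+2\ep\cP^\perp(r\Delta\bu),\\
\Pi=\bE\otimes\bE-\tfrac12(|\bE|^2+r^2)\mathrm{Id}-\bar\rho\,\bu\otimes\bu-2\ep\na(r\bu).
\end{gather*}
The tame product estimate and \eqref{refb} give $\|\Pi\|_{H^4}\lesssim b$ and $\|r\Delta\bu\|_{H^3}+\|r\bu\|_{H^3}\lesssim a$.

For $y=(y_1,y_2)=(\la\xi\ra\widehat{\bE},\hat m)$, the linear part of this system is
\[
y_1'=-\la\xi\ra y_2,\qquad y_2'=\la\xi\ra y_1-2\ep|\xi|^2y_2.
\]
Put $h=\ep|\xi|^2\la\xi\ra^{-2}\le1$. The quantity $|y|^2-h\la\xi\ra^{-1}\operatorname{Re}(y_1\cdot\bar y_2)$ is comparable to $|y|^2$. Along the linear flow its derivative is
\[
-4\ep|\xi|^2|y_2|^2+h|y_2|^2-h|y_1|^2+2h\ep|\xi|^2\la\xi\ra^{-1}\operatorname{Re}(y_1\cdot\bar y_2)\le-\tfrac h2|y|^2.
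\]
So the linear propagator is $O(e^{-cht})$. Note that $|\xi|e^{-cht}\lesssim\la\xi\ra(\ep t)^{-1/2}$.

By the $W^{8,1}$ part of \eqref{Y}, we have $|y(0,\xi)|\lesssim\vt$ for $|\xi|\le\frac16$. For $|\xi|\ge\frac16$ we have $h\gtrsim\ep$. The data thus contribute $O(\vt(\ep t)^{-1/2})$ in $H^3$, and Duhamel's formula yields
\[
\|(\Lambda\bE,m)(t)\|_{H^3}\lesssim\vt(\ep t)^{-\frac12}+\int_0^t\big((\ep(t-s))^{-\frac12}b(s)+\ep a(s)\big)\,\mathrm ds.
\]
This implies \eqref{refd}.
\end{proof}

\subsection{Trilinear estimates}
For $\sigma\in\{\pm1\}^3$ and $\xi_1+\xi_2+\xi_3=0$, let $\Phi_\sigma=\sum_j\sigma_j\la\xi_j\ra$.

\begin{lem}\label{tri}
Suppose that $|m(\xi_1,\xi_2,\xi_3)|\le\max_j\la\xi_j\ra^2$, and let
\[
\mathcal B(f_1,f_2,f_3)=\int_{\xi_1+\xi_2+\xi_3=0}\frac m{\Phi_\sigma}\,\hat f_1(\xi_1)\hat f_2(\xi_2)\hat f_3(\xi_3).
\]
Then, with the sum taken over the permutations $(i,j,k)$ of $(1,2,3)$,
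\begin{equation}\label{tri1}
|\mathcal B|\lesssim\sum\|f_i\|_{H^1}\|f_j\|_{H^1}\|f_k\|_{H^{5/3}}.
\end{equation}
Moreover, for each such permutation,
\begin{equation}\label{tri2}
|\mathcal B|\lesssim\|f_i\|\big(\|f_j\|_{H^2}\|f_k\|_{H^{5/3}}+\|f_j\|_{H^{5/3}}\|f_k\|_{H^2}\big).
\end{equation}
\end{lem}

\begin{proof}
By symmetry, it suffices to treat the region $|\xi_3|\le|\xi_1|\le|\xi_2|$, where $\la\xi_1\ra\approx\la\xi_2\ra$. There, for every $\sigma$,
\[
|\Phi_\sigma|\ge\la\xi_1\ra+\la\xi_3\ra-\la\xi_2\ra=\frac{1+2\la\xi_1\ra\la\xi_3\ra-2\xi_1\cdot\xi_3}{\la\xi_1\ra+\la\xi_2\ra+\la\xi_3\ra}.
\]
We have
\[
2\big(\la\xi_1\ra\la\xi_3\ra-\xi_1\cdot\xi_3\big)\ge\frac{\la\xi_1\ra^2\la\xi_3\ra^2-(\xi_1\cdot\xi_3)^2}{\la\xi_1\ra\la\xi_3\ra}\ge\frac{\la\xi_1\ra^2+|\xi_1\wedge\xi_3|^2}{\la\xi_1\ra\la\xi_3\ra}.
\]
Let $\zeta$ be the component of $\xi_3$ orthogonal to $\xi_1$. Since $|\zeta|\le|\xi_1|$, we obtain $|\Phi_\sigma|\gtrsim(1+\zeta^2)\la\xi_3\ra^{-1}$. Consequently, on this region,
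\[
\sup_{\xi_1}\int\frac{\mathrm d\xi_3}{\Phi_\sigma^2\,\la\xi_3\ra^{10/3}}\lesssim\int_{\mathbb R^2}\frac{\mathrm d\zeta'\,\mathrm d\zeta}{\la\zeta'\ra^{4/3}(1+\zeta^2)^2}<\infty.
\]
By the Cauchy-Schwarz inequality, the symbol $|\Phi_\sigma|^{-1}\la\xi_3\ra^{-5/3}$ defines a bounded form on $(L^2)^3$. It remains to share the weight $\la\xi_1\ra^2\la\xi_3\ra^{5/3}$ among the three factors. This weight is bounded by a constant times each of
\[
\la\xi_1\ra\la\xi_2\ra\la\xi_3\ra^{\frac53},\qquad \la\xi_1\ra^2\la\xi_3\ra^{\frac53},\qquad\la\xi_2\ra^2\la\xi_3\ra^{\frac53},\qquad\la\xi_1\ra^2\la\xi_2\ra^{\frac53}.
\]
The first choice gives \eqref{tri1}, and the other three give \eqref{tri2}.
\end{proof}

\subsection{Local existence and equations of the perturbation}
For fixed $\ep$, data $(\rho_0-1,u_0,\na\varphi_0)\in H^3$ with $\inf\rho_0>0$ generate a unique local solution in $C_tH^3$, with $u\in L^2_tH^4$. It continues as long as the $H^3$ norm and $\|1/\rho\|_{L^\infty}$ stay bounded. This is the classical theory of \cite{MN}, since the field solves $\pt\na\varphi=-\cP^\perp(\rho u)$ and is of lower order. This regularity justifies the identities below, after the usual mollification at top order.

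We use two reference solutions $(\bar\rho,\bu,\bE)$. The first is that of Theorem \ref{sun}. The second is the constant state $(1,0,0)$, for which we set $a=b=0$. In both cases \eqref{refb} holds. Define
\begin{gather*}
X=(n,z,E)=(\rho-\bar\rho,\ u-\bu,\ \na\varphi-\bE),\\
v=\cP z=\cP u,\qquad w=\cP^\perp z,\qquad d=\dv z,\qquad\omega=\curl z=\curl u.
\end{gather*}
Then $\dv E=n$, $\Delta E=\na n$ and $\Delta w=\na d$. With $g=(\rho^{-1}-1)\cL\bu$, we have
\begin{equation}\label{eqX}
\left\{\begin{array}{l}
D_tn+\rho d=-z\cdot\na r-n\dv\bu,\\
D_tz+\na n-E-\ep\rho^{-1}\cL z=-z\cdot\na\bu+\ep g,\\
\pt E=-\cP^\perp(\rho z+n\bu).
\end{array}\right.
\end{equation}
The divergence of the second equation reads
\begin{equation}\label{eqd}
D_td-\Lambda^2n=-\{z,z\}-2\{\bu,z\}-z\cdot\na\dv\bu+\ep\dv(\rho^{-1}\cL z+g),
\end{equation}
where
\begin{equation}\label{visc}
\dv(\rho^{-1}\cL z)=2\rho^{-1}\Delta d+\na\rho^{-1}\cdot\cL z.
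\end{equation}
Finally, the potential vorticity $q=\omega/\rho$ solves
\begin{equation}\label{eqq}
\rho D_tq=\ep\curl(\rho^{-1}\cL u)=\ep\dv(\na q+\Gamma),\qquad\Gamma=q\na\log\rho+2(\dv u)\na^\perp\rho^{-1}.
\end{equation}

\section{Estimate of Sobolev norms}

Let $\delta>0$ be a small number, to be fixed in Section 5. In this section we assume that
\begin{equation}\label{H0}
\vt\le\delta,\qquad\|X\|_{H^3}\le\delta.
\end{equation}
Then $\|(\rho-1,u)\|_{H^3}\lesssim\delta$ and $\frac12\le\rho\le\frac32$. By \eqref{refb},
\begin{equation}\label{g}
\|g\|_{H^k}\lesssim a(\vt+\|n\|_{H^k}),\qquad k=0,3.
\end{equation}
We write $f_\gamma=\p^\gamma f$, and set
\[
L=\|(n,v,w)\|_{W^{1,\infty}},\qquad\sE_k=\frac12\sum_{|\gamma|=k}\int\rho|z_\gamma|^2+n_\gamma^2+|E_\gamma|^2.
\]

\begin{lem}\label{std}
Under \eqref{H0}, with $\delta$ small,
\begin{align}
\ddt\sE_0+\ep\|\na z\|^2&\le Ca(\sE_0+\vt^2\ep^2),\label{E0}\\
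\ddt\sE_3+c\ep\|\na^4z\|^2&\le Ca(\|X\|_{H^3}^2+\vt^2\ep^2)+CL\|\na X\|_{H^2}^2+C\delta\ep\|\na z\|^2.\label{E3}
\end{align}
\end{lem}

\begin{proof}
From \eqref{eqX},
\begin{equation}\label{id0}
\ddt\sE_0+\ep(\|\na z\|^2+\|d\|^2)=-\int\Big(\rho z\cdot(z\cdot\na\bu)+\tfrac12n^2\dv\bu+nE\cdot\bu\Big)+\ep\int\rho z\cdot g.
\end{equation}
By \eqref{max}, $|\int nE\cdot\bu|\lesssim\|\na\bu\|_{L^\infty}\|E\|^2$. Together with \eqref{g}, this gives \eqref{E0}.

For $|\gamma|=3$, set
\begin{gather*}
R_1=-[\p^\gamma,u\cdot\na]n-[\p^\gamma,\rho]d-\p^\gamma(z\cdot\na r+n\dv\bu),\\
R_2=-[\p^\gamma,u\cdot\na]z-\p^\gamma(z\cdot\na\bu),\qquad R_3=[\p^\gamma,\rho]z+[\p^\gamma,\bu]n.
\end{gather*}
Applying $\p^\gamma$ to \eqref{eqX}, we find
\begin{align*}
&\frac12\ddt\int\big(\rho|z_\gamma|^2+n_\gamma^2+|E_\gamma|^2\big)+\ep(\|\na z_\gamma\|^2+\|d_\gamma\|^2)
=\int\Big(n_\gamma z_\gamma\cdot\na\rho+\tfrac12n_\gamma^2\dv u-n_\gamma E_\gamma\cdot\bu\Big)\\
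&\qquad+\int\big(n_\gamma R_1+\rho z_\gamma\cdot R_2-E_\gamma\cdot R_3\big)+\ep\int\rho z_\gamma\cdot\big([\p^\gamma,\rho^{-1}]\cL z+g_\gamma\big).
\end{align*}
The first integral on the right is $O((a+L)\|X_\gamma\|^2)$, by \eqref{max} applied to $E_\gamma$. In $R_j$ we write $u=\bu+z$ and $\rho=1+r+n$. We use \eqref{refb} for the terms containing $r$ or $\bu$, and \eqref{com} for the others. This gives $\|R_j\|\lesssim a\|X\|_{H^3}+L\|\na X\|_{H^2}$. Finally, \eqref{com} yields
\[
\|[\p^\gamma,\rho^{-1}]\cL z\|\lesssim\delta\|\na^2z\|_{H^2}\lesssim\delta(\|\na z\|+\|\na^4z\|).
\]
With \eqref{g}, we obtain \eqref{E3}.
\end{proof}

\section{Modified energy: a priori estimate}

Fix $p\in[2,\infty)$. We define the energy $M$ and the dissipation $N$ by
\begin{align*}
M^2&=\|(n,w,E)\|_{H^2}^2+\|v\|_{H^1}^2+\|\omega\|_{L^p}^2+\ep\|X\|_{H^3}^2+\vt^2\ep^{\frac32},\\
N^2&=\|n\|_{H^3}^2+N_z^2,\qquad N_z^2=\|\na w\|_{H^2}^2+\|\na v\|_{H^1}^2+\ep\|\na^4z\|^2.
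\end{align*}
The constant term in $M$ accounts for the forcing. Throughout this section we work on a time interval on which
\begin{equation}\label{H}
t\ge\ep^{-\frac12},\qquad\vt\le\delta,\qquad M\le\delta\ep^{\frac12+\frac1p}.
\end{equation}

\begin{prop}\label{key}
There is $\delta>0$, depending only on $p$, such that under \eqref{H} there exists a functional $\mathscr F\approx M^2$ with
\[
\ddt\mathscr F+c\ep N^2\le Ca\,\mathscr F.
\]
\end{prop}

\subsection{Consequences of the assumptions}
Since $\|X\|_{H^3}\le\ep^{-1/2}M$, \eqref{H0} holds. The $W^{1,p}$ norm of $(n,v,w)$ is $O(M)$, so \eqref{GN} gives
\begin{equation}\label{L}
L\lesssim\ep^{-\frac1p}M.
\end{equation}
With $\ell=L+a$, we deduce from \eqref{H} and \eqref{g} that
\begin{equation}\label{small}
\ell\lesssim\delta\ep^{\frac12},\qquad b^2\le a,\qquad b^6\le\delta^5\ep^2a,\qquad\ep\|g\|_{H^3}\lesssim aM.
\end{equation}
All the error terms will be bounded by
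\[
\cR=aM^2+\delta\ep N^2.
\]
For instance, $\ell^2N^2\lesssim\cR$, and $\ell bMN\le\ell^2N^2+b^2M^2\lesssim\cR$.

We write the equations for $n$ and $d$ as
\begin{equation}\label{KG}
\pt n=-d+F,\qquad\pt d=\Lambda^2n+G.
\end{equation}
Here $F=-u\cdot\na n-(\rho-1)d-z\cdot\na r-n\dv\bu$, and $G$ is the right side of \eqref{eqd} minus $u\cdot\na d$. We also have
\[
\pt v=\cP(-u\cdot\na z-z\cdot\na\bu+\ep\rho^{-1}\cL z+\ep g).
\]
Put $\ff=\|F\|_{H^1}+\|G\|+\|\pt v\|$. Since $\|u\|_{W^{1,\infty}}\lesssim b+L$ and $\|\rho-1\|_{W^{1,\infty}}\lesssim\ell$, \eqref{visc} and \eqref{small} give
\[
\ff\lesssim L\big(\|n\|_{H^2}+\|d\|_{H^1}+\|\na z\|\big)+bM+\ep\big(\|\Delta d\|+\|\na^2z\|\big).
\]
Therefore
\begin{equation}\label{f}
\ff\lesssim L\min(M,N)+bM+\ep N,\qquad(\ell N+aM)\,\ff\lesssim\cR.
\end{equation}

\subsection{Estimate of the vorticity}
Let $Q_s=(\int\rho|q|^s)^{2/s}\approx\|\omega\|_{L^s}^2$.

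\begin{lem}\label{vort}
We have $\ddt(Q_2+Q_p)+c\ep\|\na\omega\|^2\le C\cR$.
\end{lem}

\begin{proof}
Let $s\in\{2,p\}$. Multiplying \eqref{eqq} by $|q|^{s-2}q$, we get
\[
\frac1s\ddt\int\rho|q|^s+\frac{s-1}2\ep\int|q|^{s-2}|\na q|^2\le\frac{s-1}2\ep\int|q|^{s-2}|\Gamma|^2.
\]
By H\"older's inequality,
\[
\ddt(Q_2+Q_p)+\ep\|\na q\|^2\lesssim\ep\big(\|\Gamma\|^2+\|\Gamma\|_{L^p}^2\big).
\]
Now $|\Gamma|\lesssim(|\na r|+|\na n|)(|\na\bu|+|\na z|)$ and $\|(\na n,\na z)\|_{L^s}\lesssim N$. Hence $\|\Gamma\|_{L^s}\lesssim\vt a+\delta N$. As $a\le\ep^{1/2}$, we have $\ep\vt^2a^2\le a\vt^2\ep^{3/2}\le aM^2$. We conclude with $\|\na\omega\|\lesssim\|\na q\|+\delta N$.
\end{proof}

\subsection{Dissipation for the density}
We use the classical cross term of \cite{MN}.

\begin{lem}\label{dens}
We have $\ep|\la d,\Lambda^4n\ra|\lesssim M^2$ and
\[
-\ep\ddt\la d,\Lambda^4n\ra+c\ep\|n\|_{H^3}^2\le C\ep N_z^2+C\cR.
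\]
\end{lem}

\begin{proof}
The first bound follows from $\|d\|_{H^1}\lesssim M$ and $\ep^{1/2}\|n\|_{H^3}\le M$. By \eqref{KG},
\[
\ddt\la d,\Lambda^4n\ra=\|\Lambda^3n\|^2-\|\Lambda^2d\|^2+\la\Lambda G,\Lambda^3n\ra+\la\Lambda^2d,\Lambda^2F\ra.
\]
We use that $H^2$ is an algebra, that $\|(\rho-1,u)\|_{H^3}\lesssim\delta$ and that $\|z\|_{H^2}\lesssim M+N$. This gives
\[
\|F\|_{H^2}+\|G\|_{H^1}\lesssim\delta N+aM+\ep\|\na^2z\|_{H^2}\lesssim\delta N+aM+N_z.
\]
Young's inequality ends the proof.
\end{proof}

\subsection{Estimate of the waves}
This is the main step. Let
\[
\mathscr W=\frac12\int\rho|\na d|^2+|\Delta n|^2+|\na n|^2.
\]

\begin{lem}\label{wave}
There are functionals $\mathcal C,J,K$ such that $|\mathcal C|+|J|+|K|\lesssim\delta M^2$ and
\[
\ddt(\mathscr W-\mathcal C-J-K)+2\ep\|\Delta d\|^2\le C\cR.
\]
\end{lem}

\begin{proof}
\emph{Step 1: the cubic terms.} We commute $D_t$ with $\na$ and $\Delta$, and use the first equation of \eqref{eqX} and \eqref{eqd}. This gives $\ddt\mathscr W=I_1+\dots+I_5$, where
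\begin{align*}
I_1&=-\int\Delta n\,\dv(d\na\rho)-\int d\,\na n\cdot\na\rho,\\
I_2&=-\int\p_iu_j\big(\rho\,\p_id\,\p_jd+\p_in\,\p_jn\big)-\int\Delta n\big(\Delta u\cdot\na n+2\p_iu_j\,\p_i\p_jn\big)
+\frac12\int\big(|\Delta n|^2+|\na n|^2\big)\dv u,\\
I_3&=-\int\rho\na d\cdot\na\big(\{z,z\}+2\{\bu,z\}+z\cdot\na\dv\bu\big),\\
I_4&=-\int(\Delta n\,\Delta+\na n\cdot\na)(z\cdot\na r+n\dv\bu),\\
I_5&=\ep\int\rho\na d\cdot\na\dv(\rho^{-1}\cL z+g).
\end{align*}
The term $I_1$ is what remains of the linear terms $\Lambda^2n$ and $-\rho d$.

By \eqref{visc}, \eqref{small} and an integration by parts, $I_5=-2\ep\|\Delta d\|^2+O(\cR)$. Replacing $\rho$ by $1$ in $I_2$ and $I_3$ costs $O(\ell\|\na d\|(\ell N+aM))=O(\cR)$. We then substitute $\na\rho=\na r+\na n$, $u=\bu+w+v$ and $z=w+v$. By \eqref{refb}, every term containing $r$ or $\bu$ is $O(aM^2)$, unless two derivatives fall on $v$. Hence
\begin{equation}\label{W}
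\ddt\mathscr W+2\ep\|\Delta d\|^2=\cT_1+\cT_2+\cT_3+O(\cR),
\end{equation}
with the following three groups of terms.

The group $\cT_1$ consists of the terms that involve only $n$ and $w$. Each is the integral of a product of one entry of $(\na n,\na w)$ and two entries of $(\na n,\na w,\na^2n,\na^2w)$.

The group $\cT_2$ consists of the terms that are linear in $v$ and quadratic in $(n,w)$. The operator $T=v\cdot\na$ is skew-adjoint, so the contribution of $I_2$ is
\[
-\la\na d,\na Td\ra-\la\na n,\na Tn\ra-\la\Delta n,\Delta Tn\ra=\la\Delta d,Td\ra+\la\Delta\Lambda^2n,Tn\ra.
\]
Since $\{v,w\}=\dv(Tw)-Td$, the contribution of $I_3$ is
\[
2\la\Delta d,\{v,w\}\ra=-2\la\Delta^2w,Tw\ra-2\la\Delta d,Td\ra.
\]
Thus
\[
\cT_2=\la\Delta\Lambda^2n,Tn\ra-\la\Delta d,Td\ra-2\la\Delta^2w,Tw\ra.
\]

The remaining terms are
\[
\cT_3=\la\Delta d,S\ra-\la\Delta n,\Delta(v\cdot\na r)\ra,\qquad S=\{v,v\}+2\{\bu,v\}.
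\]

\emph{Step 2: three waves.} Let $V=\Lambda n+id$, $V^{+1}=V$ and $V^{-1}=\overline V$. By \eqref{KG},
\[
\pt V=i\Lambda V+(\Lambda F+iG),\qquad\|\Lambda F+iG\|\lesssim\ff.
\]
We have $\|V\|_{H^1}\lesssim M$ and $\|V\|_{H^2}\lesssim\min(N,\ep^{-1/2}M)$. By interpolation,
\begin{equation}\label{V}
\|V\|_{H^{5/3}}\lesssim\min\big(N,\ M^{\frac13}N^{\frac23},\ \ep^{-\frac13}M\big).
\end{equation}
Both $\na n$ and $\na w$ are obtained from $V^{\pm1}$ by bounded Fourier multipliers. Therefore
\[
\cT_1=\sum_\sigma\int_{\xi_1+\xi_2+\xi_3=0}m_\sigma\prod_{j=1}^3\widehat{V^{\sigma_j}}(\xi_j),\qquad|m_\sigma|\lesssim\max_j\la\xi_j\ra^2.
\]
Let $\mathcal C$ be the real part of the same expression with $m_\sigma$ replaced by $m_\sigma/(i\Phi_\sigma)$. By \eqref{tri1} and \eqref{V}, $|\mathcal C|\lesssim\ep^{-1/3}M^3\lesssim\delta M^2$.

In $\ddt\mathcal C$, the linear term $i\Lambda V$ produces exactly $\cT_1$. For the other terms we use \eqref{tri2}, with $\Lambda F+iG$ or its conjugate in $L^2$, and then \eqref{f} and \eqref{V}:
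\[
\Big|\ddt\mathcal C-\cT_1\Big|\lesssim\ff N\|V\|_{H^{5/3}}\lesssim LMN^2+\ep^{\frac23}MN^2+bM^{\frac43}N^{\frac53}.
\]
The first two terms are $O(\delta\ep N^2)$. For the last one, Young's inequality, \eqref{small} and $M^6\le\ep^3$ give
\[
bM^{\frac43}N^{\frac53}\le\delta\ep N^2+(\delta\ep)^{-5}b^6M^8\le\cR.
\]
Hence $\ddt\mathcal C=\cT_1+O(\cR)$.

\emph{Step 3: one vortex and two waves.} Let $Z=\Lambda^2E=E-\na n$, and define
\begin{equation}\label{J}
J=\la\Delta d,Tn\ra+2\la\Delta w,TZ\ra-2\la\Delta Z,Tw\ra.
\end{equation}
Since $\na w=\na^2\Delta^{-1}d$ and $\na Z=\na^2\Delta^{-1}\Lambda^2n$, this is a trilinear form $J(v,n,d)$. Integrating by parts once in its first and third terms, we get $|J|\lesssim LM^2$.

The linear flow is $\dot v=0$, $\dot n=-d$, $\dot d=\Lambda^2n$. It gives $\dot w=Z$ and $\dot Z=-\Lambda^2w$. Along this flow the two terms $\la\Delta Z,TZ\ra$ cancel, and
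\[
\dot J=\la\Delta\Lambda^2n,Tn\ra-\la\Delta d,Td\ra-2\la\Delta w,T\Lambda^2w\ra+2\la\Delta\Lambda^2w,Tw\ra=\cT_2.
\]
In the last equality we used $\la\Delta w,T\Delta w\ra=0$. Along the true flow we therefore have
\[
\ddt J=\cT_2+J(\pt v,n,d)+J(v,F,d)+J(v,n,G).
\]
By H\"older's inequality and duality,
\begin{align*}
|J(\pt v,n,d)|&\lesssim\|\pt v\|\big(\|\Delta d\|\,\|\na n\|_{L^\infty}+\|\Delta w\|_{L^4}\|\na Z\|_{L^4}+\|\Delta Z\|\,\|\na w\|_{L^\infty}\big),\\
|J(v,F,d)|&\lesssim\|F\|_{H^1}\big(\|v\|_{L^\infty}\|\Delta d\|+\|v\otimes\Delta w\|_{H^1}+\|Tw\|_{H^2}\big),\\
|J(v,n,G)|&\lesssim\|G\|\big(\|Tn\|_{H^2}+\|TZ\|_{H^1}+\|v\|_{L^\infty}\|\Delta Z\|\big).
\end{align*}
Each of the three brackets is $O(LN)$. Indeed, $\|\na Z\|_{H^1}\lesssim\|n\|_{H^3}$. Next, \eqref{GN} and the $L^4$ boundedness of the Riesz transforms give $\|\Delta w\|_{L^4}^2+\|\na Z\|_{L^4}^2\lesssim LN$. Finally, for $f=n$ or $w$,
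\[
\|Tf\|_{H^2}\lesssim\|v\|_{W^{1,\infty}}\|\na f\|_{H^2}+\|\na^2v\|\,\|\na f\|_{L^\infty}\lesssim LN.
\]
By \eqref{f}, $\ddt J=\cT_2+O(\cR)$.

\emph{Step 4: the remaining terms.} Let
\[
K=-\la\Delta n,S\ra-\la\na d,\na(v\cdot\na r)\ra.
\]
Then $|K|\lesssim\ell M^2$. By \eqref{KG},
\begin{align*}
\ddt K-\cT_3={}&\la\na F,\na S\ra-2\la\Delta n,\{v+\bu,\pt v\}\ra-2\la\Delta n,\{\pt\bu,v\}\ra\\
&+\la\Delta n,v\cdot\na r\ra+\la G,\Delta(v\cdot\na r)\ra+\la\Delta d,\pt v\cdot\na r\ra-\la\na d,\na(v\cdot\na\pt r)\ra.
\end{align*}
The third, fourth and seventh terms are $O(aM^2)$, by \eqref{refb}. We have $\|\na S\|\lesssim\ell N$ and $\|\Delta(v\cdot\na r)\|\lesssim a(M+N)$, so the first, fifth and sixth terms are $O((\ell N+aM)\ff)$. The same bound holds for the second term, because
\[
\la\Delta n,\{v+\bu,\pt v\}\ra=-\int\pt v_i\big(\p_j\Delta n\,\p_i(v+\bu)_j+\Delta n\,\p_i\dv\bu\big).
\]
By \eqref{f}, $\ddt K=\cT_3+O(\cR)$. The lemma follows from \eqref{W} and Steps 2 to 4.
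\end{proof}

\subsection{Proof of Proposition \ref{key}}
The only part of $\|\na X\|_{H^2}$ that $N$ does not control directly is $\|\na^3v\|$. For this part,
\[
\|\na^3v\|^2\lesssim\|\na^2v\|\,\|\na^4v\|\lesssim\ep^{-\frac12}N^2.
\]
Hence $\ep L\|\na X\|_{H^2}^2\lesssim\ep^{1/2}LN^2\lesssim\cR$, and Lemma \ref{std} gives
\begin{equation}\label{E03}
\ddt(\sE_0+\ep\sE_3)+c\ep\big(\|\na z\|^2+\ep\|\na^4z\|^2\big)\le C\cR.
\end{equation}
For a small $\nu>0$, set
\[
\mathscr F=\sE_0+\ep\sE_3+Q_2+Q_p+(\mathscr W-\mathcal C-J-K)-\nu\ep\la d,\Lambda^4n\ra+\vt^2\ep^{\frac32}.
\]
If $\nu$ and $\delta$ are small, then $\mathscr F\approx M^2$. Note also that
\[
N_z^2\approx\|\na z\|^2+\|\Delta d\|^2+\|\na\omega\|^2+\ep\|\na^4z\|^2.
\]
We add \eqref{E03}, Lemma \ref{vort}, Lemma \ref{wave} and $\nu$ times Lemma \ref{dens}, and obtain
\[
\ddt\mathscr F+(c-C\nu)\ep N_z^2+c\nu\ep\|n\|_{H^3}^2\le CaM^2+C\delta\ep N^2.
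\]
It suffices to fix first $\nu$ and then $\delta$ small enough. \qed

\section{Conclusion of Theorem \ref{per}}

Lowering $\beta$ weakens the assumption, so we may suppose that $\beta\le\frac34$. Set
\[
\eta=\tfrac14\big(\beta-\tfrac12\big),\qquad p=\eta^{-1},\qquad t_1=\ep^{-\frac12},\qquad t_2=\ep^{-4},
\]
and take $\delta$ from Proposition \ref{key}. We choose $\vt_0$ small compared to $\delta$ and $\eta$. In particular, for the constants $C$ that occur below,
\begin{equation}\label{gr}
\exp\Big(C\int_0^{t_2}a\,\mathrm dt\Big)\le(2\ep^{-4})^{C\vt}\le2\ep^{-\eta}.
\end{equation}
Each of the following three steps is a continuity argument. The bound assumed in it keeps the $H^3$ norm small, so the solution can be continued as long as that bound holds.

\emph{The interval $[0,t_1]$.} We take the reference solution of Theorem \ref{sun}. Let $\sE=\sE_0+\sE_3+\vt^2\ep^2$, so that $\sE(0)\lesssim\vt^2\ep^{2\beta}$. As long as $\|X\|_{H^3}\le\delta\ep^{1/2}$, Lemma \ref{std} gives $\ddt\sE\le C(a+\ep^{1/2})\sE$. By \eqref{gr}, for $t\le t_1$,
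\begin{equation}\label{s1}
\|X\|_{H^3}\lesssim\vt\ep^{\beta-\eta}.
\end{equation}
This improves the assumed bound, so \eqref{s1} holds on all of $[0,t_1]$.

\emph{The interval $[t_1,t_2]$.} We keep the same reference solution. By \eqref{s1}, $M(t_1)\lesssim\vt\ep^{\beta-\eta}$. As long as $M\le\delta\ep^{1/2+\eta}$, Proposition \ref{key} and \eqref{gr} give
\begin{equation}\label{s2}
M\lesssim\vt\ep^{\beta-2\eta}=\vt\ep^{\frac12+2\eta}.
\end{equation}
Again this improves the assumed bound, so \eqref{s2} holds on all of $[t_1,t_2]$.

\emph{The interval $[t_2,\infty)$.} By \eqref{refd},
\[
\|(r,\bu,\bE)(t_2)\|_{H^3}\lesssim\vt\big(\ep^{\frac56}+\ep\log(2/\ep)\big)\lesssim\vt\ep^{\frac34}.
\]
We now switch to the constant reference state, so that $X=(\rho-1,u,\na\varphi)$ and $a=0$. By the last bound and \eqref{s2}, the new energy satisfies $M(t_2)\lesssim\vt\ep^{1/2+2\eta}$. As long as $M\le\delta\ep^{1/2+\eta}$, Proposition \ref{key} gives
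\[
M(t)^2+\ep\int_{t_2}^tN^2\,\mathrm ds\lesssim M(t_2)^2.
\]
So the solution is global, \eqref{s2} holds for all $t\ge t_2$, and $N\in L^2(t_2,\infty)$.

By \eqref{s1}, \eqref{s2} and \eqref{L}, on each of the three intervals we have
\[
\|X\|_{H^3}\lesssim\vt,\qquad L+\|v\|_{H^1}\lesssim\vt\ep^{\frac12}.
\]
With \eqref{refb}, this proves \eqref{bounds}. Finally, $\|\na X\|^2\lesssim N^2$ is integrable on $(t_2,\infty)$. Its time derivative is bounded, by the equations and the $H^3$ bound. Thus $\|\na X\|\to0$, and interpolation with the $H^3$ bound gives $\|X\|_{W^{1,\infty}}\to0$. This proves Theorem \ref{per}, and hence Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{neg}}

The mechanism is the classical growth of vorticity gradients in a shear flow, see for instance \cite{Yud}. Let $(s,\theta)$ be polar coordinates. Choose $\Omega\in C_c^\infty(0,\infty)$ with $\Omega(s)=s$ on $[1,2]$. For a small $\mu>0$, set
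\[
u_*=\mu\Omega(s)(-x_2,x_1),\qquad\rho_*=1+\Lambda^{-2}\dv(u_*\cdot\na u_*),\qquad\na\varphi_*=\na\rho_*+u_*\cdot\na u_*.
\]
The field $u_*\cdot\na u_*=-\mu^2\Omega^2x$ is radial, hence a gradient. One checks that $\Delta\varphi_*=\rho_*-1$ and $\dv(\rho_*u_*)=0$. So this is a steady solution of \eqref{NSP} with $\ep=0$, and $(\rho_*-1,u_*,\na\varphi_*)$ is in the Schwartz class.

Let $\psi\in C_c^\infty(1,2)$ be nonzero, and let $k$ be the integer part of $\ep^{-1/3}$. We take
\[
\rho_0=\rho_*,\qquad u_0=u_*+\mu k^{-4}\na^\perp\big(\psi(s)\cos k\theta\big).
\]
Then $\cP^\perp u_0=0$. Uniformly in $\ep$, we have $\|u_0\|_{H^3}\lesssim\mu$ and $\|(\rho_0-1,0,\na\varphi_0)\|_{Y^4}\lesssim\mu^2$. We fix $\mu$ so that the data have size at most $\vt$.

Suppose that there are global solutions satisfying \eqref{A} along a sequence $\ep\to0$. Fix $\tau>0$. Below, $C_\tau$ may depend on $\tau$, $\mu$ and $A$, but not on $k$.

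The difference $(n,z,E)$ between the solution and the steady state solves \eqref{eqX}, with $(\rho_*,u_*)$ as the reference and $g=\rho^{-1}\cL u_*$. The identity \eqref{id0} does not use that the reference is curl-free. Since $\|z(0)\|\lesssim k^{-3}$ and $\ep\le k^{-3}$, it gives
\[
\|z(t)\|\le C_\tau k^{-3}\qquad\text{for }0\le t\le\tau.
\]

Let $h(s)=-\mu\psi(s)/(s^2\rho_*)$ and
\[
\tilde q=\frac{\curl u_*}{\rho_*}+k^{-2}h(s)\cos k(\theta-\mu st).
\]
Then $(\pt+u_*\cdot\na)\tilde q=0$. Moreover, $\|\na\tilde q\|_{L^\infty}\le C_\tau$ on $[0,\tau]$, and $q=\curl u/\rho$ satisfies $\|(q-\tilde q)(0)\|\lesssim k^{-4}$. By \eqref{eqq},
\[
D_t(q-\tilde q)=-z\cdot\na\tilde q+\ep\rho^{-1}\curl(\rho^{-1}\cL u).
\]
By \eqref{A}, the right side has $L^2$ norm at most $C_\tau k^{-3}$. Hence $\|(q-\tilde q)(\tau)\|\le C_\tau k^{-3}$.

We test against $\zeta=h(s)\cos k(\theta-\mu s\tau)$, which is orthogonal to radial functions, and get
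\[
\la q(\tau),\zeta\ra\ge\tfrac12k^{-2}\|h\|^2-C_\tau k^{-3}.
\]
On the other hand, two integrations by parts in $s$ and \eqref{A} give
\[
|\la q(\tau),\zeta\ra|\le C'(k\mu\tau)^{-2}\|q(\tau)\|_{H^2}\le C''(k\mu\tau)^{-2},
\]
where $C''$ depends on $h$ and $A$, but not on $k$ or $\tau$. Multiplying by $k^2$ and letting $k\to\infty$, we obtain $\|h\|^2\le2C''(\mu\tau)^{-2}$. This is false for large $\tau$. \qed

\end{document}
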